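# Rowmotion on interval-closed sets of $[m]\times[n]$: orbit sizes and homomesy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lafrenière, Lewis, McNicholas, Striker and Welch analysed rowmotion on the interval-closed sets of $[2]\times[n]$ and left three conjectures on larger rectangles open. We settle all three. For $m\ge2$, the proportion of interval-closed sets of $[m]\times[n]$ in orbits of size $m+n+1$ is $e^{-m(m-1)/n}+O(m^3/n^2)$, uniformly in $m$. The number of maximal elements minus the number of minimal elements is $0$-mesic for all $m,n$. The conjectured homomesy of signed cardinality on $[3]\times[n]$ is false for $n=24,42,60,\dots$.

## 1. Introduction

A subset $I$ of a finite poset $P$ is *interval-closed* if $x\le z\le y$ and $x,y\in I$ imply $z\in I$. The *toggle* at $x$ adds or removes $x$ if the result is interval-closed, and otherwise does nothing. *Rowmotion*, written $\operatorname{Row}$, applies all toggles from top to bottom. A statistic is *homomesic* if it has the same average on every orbit, and *$0$-mesic* if that average is $0$.

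Throughout, $P=[m]\times[n]$ and $N=m+n+1$. *Row $i$* is $\{i\}\times[n]$. The *signed cardinality* is $\operatorname{sc}(I)=\sum_{(i,j)\in I}(-1)^{i+j}$. Let $r(m,n)$ be the proportion of interval-closed sets whose orbit has size exactly $N$.

### Previous results

Elder, Lafrenière, McNicholas, Striker and Welch [1] determined the orbits for $m=1$, and proved that $|\operatorname{Max}I|-|\operatorname{Min}I|$ is $0$-mesic for $m=2$. Lafrenière, Lewis, McNicholas, Striker and Welch [2] determined the orbits for $m=2$, and proved that $\operatorname{sc}$ is $0$-mesic when $m=2$ and $n$ is odd. To our knowledge these are the best previous results towards the following conjectures.

- **(C1)** [2, §4.1] For fixed $m$, $r(m,n)\to1$ as $n\to\infty$.
- **(C2)** [1, Conj. 4.9] The statistic $|\operatorname{Max}I|-|\operatorname{Min}I|$ is $0$-mesic for all $m,n$.
- **(C3)** [1, Conj. 4.12] The statistic $\operatorname{sc}$ is $0$-mesic when $m=3$ and $n$ is even.

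### New results

**Theorem A.** *For all $m\ge2$ and $n\ge1$, with an absolute implied constant,*
$$r(m,n)=\exp\Big(-\frac{m(m-1)}{n}\Big)+O\Big(\frac{m^3}{n^2}\Big).$$

This proves (C1) with its exact rate: $r(m,n)=1-m(m-1)/n+O_m(n^{-2})$. It also locates the threshold. We have $r(m,n)\to1$ whenever $m=o(\sqrt n)$, and $r(m,n)\to e^{-c^2}$ when $m\sim c\sqrt n$.

The orbits responsible for the main term can be described exactly. Call an interval-closed set *spanning* if it meets every row. Call an orbit, and each of its members, *regular* if all its members are spanning.

**Theorem B.** *Let $m,n\ge1$. The regular sets are in bijection with the noncrossing partitions of $[N]$ into $n+1$ blocks, none containing two cyclically consecutive elements. The bijection carries rowmotion to rotation, so every regular orbit has size dividing $N$. The number of regular sets is*
$$R=\frac1{m+1}\binom{m+n+1}{m}\binom{n-1}{m}.$$
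*If $m+n$ is odd, then $\operatorname{sc}$ sums to $0$ on every regular orbit.*

For $m=2$ and $n\ge5$ this agrees with [2]: $R$ is the total size of the orbits of size dividing $n+3$, other than the orbits of $\varnothing$ and $\{(1,1)\}$.

**Theorem C.** *Let $f(I)$ be the number of $(x,y)\in\operatorname{Min}I\times\operatorname{Max}I$ with $x\le y$. For all $m,n$ and every interval-closed set $I$,*
$$|\operatorname{Max}(\operatorname{Row}I)|-|\operatorname{Min}I|=f(\operatorname{Row}I)-f(I).$$
*Hence (C2) is true.*

**Theorem D.** *Let $h\ge1$ and $n=18h+6$. Rowmotion on the interval-closed sets of $[3]\times[n]$ has an orbit of size $n(n+6)/9$ on which $\operatorname{sc}$ sums to $-h$. Hence $\operatorname{sc}$ is not homomesic, and (C3) is false.*

We do not classify the nonregular orbits, and we do not claim that $n=24$ is the smallest counterexample to (C3).

## 2. Rowmotion on pairs of order ideals

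Write $\Delta S$ and $\nabla S$ for the order ideal and the filter generated by $S$. We use the formula of [2, Theorem 1.1]: with $C=\operatorname{Min}(\nabla I\setminus I)$,
$$\operatorname{Row}I=\big(P\setminus(I\cup\Delta C\cup\nabla C)\big)\ \cup\ \big(\Delta C\setminus\Delta(\operatorname{Min}I\cap\Delta C)\big).\tag{1}$$

A *pair* is a pair $(A,B)$ of order ideals with $A\subseteq B$. It *represents* the interval-closed set $B\setminus A$. Such pairs were used for enumeration in [3]. Every interval-closed set $I$ has the two representatives
$$I^-=(\Delta I\setminus I,\ \Delta I),\qquad I^+=\big(P\setminus\nabla I,\ (P\setminus\nabla I)\cup I\big).$$
Define a map on pairs by $\Phi(A,B)=(A',B')$, where
$$B'=A\cup\Delta\operatorname{Min}(P\setminus B),\qquad A'=\Delta\big(\operatorname{Min}(P\setminus A)\cap B'\big).$$

**Lemma 1.** *$\Phi(I^+)=(\operatorname{Row}I)^-$.*

*Proof.* Let $I^+=(A,B)$. Then $P\setminus B=\nabla C$ and $\operatorname{Min}(P\setminus A)=\operatorname{Min}I$. So
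$$B'=A\cup\Delta C,\qquad A'=\Delta(\operatorname{Min}I\cap\Delta C).\tag{2}$$
The first set in (1) is $A\setminus\Delta C$, and $A'\subseteq\Delta C$. Hence $\operatorname{Row}I=B'\setminus A'$. Every element of $A'$ lies strictly below an element of $C\subseteq B'$. Thus all maximal elements of $B'$ lie in $\operatorname{Row}I$, and $B'=\Delta(\operatorname{Row}I)$. ∎

**Coordinates.** Let $a_i$ and $b_i$ be the numbers of elements of $A$ and $B$ in row $i$. A pair is then two weakly decreasing sequences with $0\le a_i\le b_i\le n$. Put $a_0=b_0=n$ and $a_{m+1}=b_{m+1}=0$.

In a nonempty row $i$, the set $I$ occupies columns $a_i+1,\dots,b_i$, whichever representative is used. So a spanning set has a unique representative. In an empty row $i$,
$$a_i=b_i=b_{i+1}\ \text{ in } I^-,\qquad a_i=b_i=a_{i-1}\ \text{ in } I^+.\tag{3}$$

The minimal elements of $P\setminus B$ are the $(i,b_i+1)$ with $b_i<b_{i-1}$, and likewise for $A$. So $\Phi$ is computed, for $i=m,\dots,1$ in turn, by
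$$b_i'=\begin{cases}b_i+1&\text{if }b_i<b_{i-1},\\ \max(a_i,b'_{i+1})&\text{otherwise,}\end{cases}\qquad
a_i'=\begin{cases}a_i+1&\text{if }a_i<\min(a_{i-1},b_i'),\\ a'_{i+1}&\text{otherwise.}\end{cases}\tag{4}$$

Let $\tau_i$ update row $i$ alone by this rule, using the current values in the neighbouring rows. It cyclically advances $b_i$ through the values allowed by the other coordinates, and then does the same for $a_i$. So $\tau_i$ is a bijection on pairs, and $\Phi=\tau_1\tau_2\cdots\tau_m$, with $\tau_m$ acting first.

Since the intermediate states are pairs, $a'_{i+1}\le a_i\le b_i'$ and $b'_{i+1}\le b_i$. Therefore, for $1\le i\le m$,
$$\begin{aligned}a_i'=a'_{i+1}&\iff a_i\ge\min(a_{i-1},b_i'),\\ b_i'=b'_{i+1}&\iff b_i=b_{i-1}\text{ and }a_i\le b'_{i+1}.\end{aligned}\tag{5}$$

## 3. Proof of Theorem C

Write $x\ll y$ if both coordinates of $x$ are strictly smaller than those of $y$. For an order ideal $B$ and $x\in B$,
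$$\#\{y\in\operatorname{Max}B: x\le y\}=1+\#\{c\in\operatorname{Min}(P\setminus B):x\ll c\}.\tag{6}$$
Indeed, $B\cap\nabla x$ is a nonempty Young diagram. The left side counts its corners $(i_1,j_1),\dots,(i_s,j_s)$, where $i_1<\dots<i_s$ and $j_1>\dots>j_s$. The elements counted on the right are exactly $(i_t+1,j_{t+1}+1)$ for $1\le t<s$.

Let $I'=\operatorname{Row}I$, $I^+=(A,B)$ and $(I')^-=(A',B')$. For $x\in\operatorname{Min}I$ we have $B\cap\nabla x=I\cap\nabla x$. Summing (6) over these $x$ gives
$$f(I)-|\operatorname{Min}I|=\#\{(x,c)\in\operatorname{Min}I\times C:x\ll c\}.\tag{7}$$
The same argument in the dual poset, applied to $I'$, gives
$$f(I')-|\operatorname{Max}I'|=\#\{(x,c)\in\operatorname{Max}A'\times\operatorname{Max}B':x\ll c\}.\tag{8}$$

By (2), $\operatorname{Max}A'=\operatorname{Min}I\cap\Delta C$. Also, $\operatorname{Max}B'$ consists of $C$ together with some elements of $A$, and no element of $A$ lies above an element of $I$. So (7) and (8) count the same set. This proves the identity, and summing it over an orbit proves (C2). ∎

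## 4. Regular orbits

### 4.1. The map $\Phi$ is a rotation

Pairs are order ideals of $[m]\times[n]\times[2]$. The link between their toggle dynamics and rotation of noncrossing partitions is known [4, 5]; see also [6]. We need an explicit form of it for $\Phi$, which we derive using the recombination idea of Einstein and Propp [7].

An *arc* of a set partition of $[N]$ joins two successive elements $u<v$ of a block. For a pair $p$, put
$$u_i=a_i+m+1-i,\qquad v_i=b_i+m+2-i.$$
This identifies pairs with sequences $u_1>\dots>u_m$ and $v_1>\dots>v_m$ in $[N]$ satisfying $u_i<v_i$. By the usual matching of parentheses, these are the left and right arc endpoints of a unique noncrossing partition $\operatorname{nc}(p)$. Thus $\operatorname{nc}$ is a bijection from pairs to noncrossing partitions of $[N]$ with $m$ arcs, that is, with $n+1$ blocks.

Let $\Gamma=(\tau_m)(\tau_{m-1}\tau_m)\cdots(\tau_2\cdots\tau_m)$. This is a bijection on pairs, and by (4), row $i$ of $\Gamma p$ is row $i$ of $\Phi^{i-1}p$. Put $\pi(p)=\operatorname{nc}(\Gamma p)$.

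**Lemma 2.** *The partition $\pi(\Phi p)$ is obtained from $\pi(p)$ by the rotation $c\mapsto c+1 \pmod N$.*

*Proof.* Row $i$ of $\Phi^ip$ is computed from rows $i-1,i$ of $\Phi^{i-1}p$ and row $i+1$ of $\Phi^ip$. These are row $i-1$ of $\Gamma\Phi p$ and rows $i,i+1$ of $\Gamma p$. Hence $\Gamma\Phi=\Psi\Gamma$, where $\Psi=\tau_m\cdots\tau_1$. It suffices to show that $\Psi$ rotates $\operatorname{nc}(q)$ for every pair $q=(a,b)$.

If $b_1<n$, then $N$ is a singleton block and $\Psi$ adds $1$ to every coordinate, as required.

Suppose $b_1=n$. Let $j$ be the least index with $b_{j+1}\le a_j$. Let $k$ be the least index with $b_{k+1}<a_k$ or $k=m$. Applying $\tau_1,\tau_2,\dots$ in turn has this effect:

- $b_i$ becomes $b_{i+1}$ for $i<k$, becomes $a_k$ for $i=k$, and becomes $b_i+1$ for $i>k$;
- $a_i$ becomes $a_i+1$ for $i<j$, and becomes $a_{i+1}$ for $i\ge j$.

So the left endpoint $u_j$ and the right endpoint $N$ are deleted, and all other endpoints increase by $1$. A left endpoint $1$ and a right endpoint $u_k+1$ are inserted.

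Exactly $m-i$ arcs start to the left of $u_i$, and $v_i>u_i$. So no arc passes strictly over $u_i$ if and only if $i=m$ or $v_{i+1}\le u_i$, that is, if and only if $b_{i+1}\le a_i$. Thus $u_j$ is the largest left endpoint with no arc over it, and $(u_j,N)$ is an arc. Similarly, $u_k$ is the largest left endpoint that has no arc over it and is not a right endpoint. It is therefore the least element of the block of $N$. The changes above are thus exactly those made by rotation. ∎

### 4.2. Two rotating sets

To a pair $p$ we attach two subsets of $\mathbb Z/N$, analogous to the Stanley–Thomas word of an order ideal (see [8]):
$$\begin{aligned}M(p)&=\{a_i,\ b_i+1:1\le i\le m\}\ \cup\ \{n+1+i:\ 1\le i<m,\ a_i=a_{i+1}\text{ or }b_i=b_{i+1}\},\\
L(p)&=\big(\{a_1,\dots,a_m\}\cap\{b_1,\dots,b_m\}\big)\ \cup\ \{n+i:\ 1\le i\le m,\ b_{i-1}=b_i\text{ and }a_i=a_{i+1}\}.\end{aligned}$$
The criterion for $n+1+i\in M(p)$ is also correct for $i=0$ and $i=m$, where it says $b_1=n$ and $a_m=0$ respectively.

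**Lemma 3.** *$M(\Phi p)=M(p)+1$ and $L(\Phi p)=L(p)+1$.*

*Proof.* Write $M,L$ for the sets of $p$, and $M',L'$ for those of $\Phi p$.

*The set $M$ at $0\le c\le n$.* If $c=b_i+1$ with $i$ least, then $b_i'=c$. If $c=a_i$ with $i$ least, then $a_i'=c+1$ or $b_i'=c$. In each case $c+1\in M'$. Conversely, by (4), every positive $a_i'$ equals some $a_j+1$, and every $b_i'$ equals some $b_j+1$ or some $a_j$. So $c+1\in M'$ implies $c\in M$.

*The set $M$ at $n+i$, for $1\le i\le m$.* We must show that one of the two conditions in (5) holds exactly when $a_i=a_{i-1}$ or $b_i=b_{i-1}$. If $a_i=a_{i-1}$, the first holds. If $b_i=b_{i-1}$, then either the second holds, or $b_i'=a_i$ and the first holds. If neither equality holds, then $b_i'=b_i+1>a_i$ and both conditions fail.

*The set $L$ at $0\le c<n$.* Suppose $a_i=b_j=c$ with $i,j$ least. Since $a_j\le c$, we have $i\le j$. Then $b_i'\ge b_j'=c+1$, so $a_i'=c+1$ and $c+1\in L'$.

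Conversely, suppose $a_i'=b_j'=c+1$ with $i,j$ greatest. Then $a_i=c$ by (4), and $b_i'\ge c+1$ gives $i\le j$. Hence $\max(a_j,b'_{j+1})\le c$, and (4) forces $b_j=c$.

*The set $L$ at $n+i$, for $0\le i\le m$.* For $i=0$, (5) shows that $a_1=n$ if and only if $b_1'=n$ and $a_1'=a_2'$. For $0<i<m$, (5) shows that $n+i+1\in L'$ if and only if
$$b_i=b_{i-1},\qquad a_i\le b'_{i+1},\qquad a_{i+1}\ge\min(a_i,b'_{i+1}).$$
As $a_{i+1}\le b'_{i+1}$, this says $b_i=b_{i-1}$ and $a_i=a_{i+1}$, that is, $n+i\in L$. For $i=m$, the condition $0\in L'$ says $b_m'=0$. By (5), this holds exactly when $b_m=b_{m-1}$ and $a_m=0$. ∎

### 4.3. Proof of Theorem B

For a pair $p$, the following are equivalent.

1. No $\Phi^tp$ has a row with $a_i=b_i$.
2. No $\Phi^tp$ has $a_1=n$.
3. No block of $\pi(p)$ contains two cyclically consecutive elements.

Clearly 1 implies 2. If $a_i=b_i=c$, then $c\in L$. By Lemma 3, $n-c$ steps later we have $n\in L$, so $a_1=n$. Thus 2 implies 1. The pairs $p$ and $\Gamma p$ have the same first row, so $a_1=n$ exactly when $(N-1,N)$ is an arc of $\pi(p)$. By Lemma 2, conditions 2 and 3 are equivalent.

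A spanning set has a unique representative. So by Lemma 1, the pairs satisfying 1 correspond bijectively to the regular sets, with $\Phi$ corresponding to $\operatorname{Row}$. The map $\pi$ is therefore the required bijection.

Kreweras complementation [9] maps the partitions in condition 3 bijectively to the noncrossing partitions of $[N]$ with $m+1$ blocks and no singletons. The number of noncrossing partitions of $[N]$ with $k$ blocks and no singletons is $\frac1k\binom N{k-1}\binom{N-k-1}{k-1}$ [6, Theorem 1.1 and §2]. Taking $k=m+1$ gives $R$.

Now let $N$ be even. The set represented by a pair $q$ has signed cardinality
$$\operatorname{sc}(q)=\sum_{i=1}^m(-1)^i\,\frac{(-1)^{b_i}-(-1)^{a_i}}2=(-1)^m\sum_{i=1}^m\frac{(-1)^{u_i}+(-1)^{v_i}}2=(-1)^m(\mathrm{ee}-\mathrm{oo}).$$
Here $\mathrm{ee}$ and $\mathrm{oo}$ count the arcs of $\operatorname{nc}(q)$ with both ends even and both ends odd. Since $\operatorname{sc}$ is a sum over rows and $\Phi^N$ is the identity,
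$$\sum_{t=0}^{N-1}\operatorname{sc}(\Phi^tp)=\sum_{t=0}^{N-1}\operatorname{sc}(\Gamma\Phi^tp).$$
Rotation shifts every arc by $1$, except that it may delete an arc ending at the even number $N$ and create an arc starting at the odd number $1$. So $\mathrm{oo}$ before a rotation equals $\mathrm{ee}$ after it. By Lemma 2 the sum on the right telescopes to $0$. ∎

## 5. Proof of Theorem A

Let $m\ge2$. The main task is to show that few nonregular sets have orbit size $N$.

### 5.1. A congruence for orbit sizes

The *endpoints* of $I$ are the numbers $a_i,b_i$ of its nonempty rows, listed with multiplicity. Call $I$ *simple* if it has exactly one empty row $k$, and each endpoint of a row adjacent to row $k$ differs by at least $2$ from $0$, from $n$, and from every other endpoint. Call $I$ *exceptional* if it is neither spanning nor simple.

**Lemma 4.** *Let $\mathcal O$ be a nonregular orbit of size $N$. Then $\mathcal O$ contains an exceptional set, or $\mathcal O$ contains no spanning set.*

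*Proof.* Suppose $\mathcal O$ contains no exceptional set. For a pair $p$, put
$$\kappa(p)=|M(p)|-|L(p)|,\qquad \sigma(p)=\sum_{c\in M(p)}c-\sum_{c\in L(p)}c\ \in\mathbb Z/N.$$
By Lemma 3,
$$\kappa(\Phi p)=\kappa(p),\qquad\sigma(\Phi p)=\sigma(p)+\kappa(p).\tag{9}$$

Let $I$ be simple with empty row $k$. Put $\lambda=b_{k+1}$ and $\mu=a_{k-1}$, so that $\mu\ge\lambda+2$. By (3), passing from $I^-$ to $I^+$ changes row $k$ from $(\lambda,\lambda)$ to $(\mu,\mu)$.

This replaces $\lambda$ by $\mu$ in $L$ and changes nothing else in $L$. Indeed, the conditions for $n+i\in L$ that involve row $k$ fail in both pairs:

- for $i=k-1\ge1$, because $b_{k-2}\ne b_{k-1}$;
- for $i=k+1\le m$, because $a_{k+1}\ne a_{k+2}$;
- for $i=k$, because $b_{k-1}>\mu$ if $k>1$, and $a_{k+1}<\lambda$ if $k<m$.

In $M$, the element $\lambda+1$ is supplied by row $k+1$ in both pairs if $k<m$. Likewise $\mu$ is supplied by row $k-1$ in both pairs if $k>1$. Simplicity excludes any other coincidence with $\lambda,\lambda+1,\mu,\mu+1$. So $M$ changes as follows.

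| | removed | added | change in the sum mod $N$ |
|---|---|---|---|
| $k=1$ | $\lambda,\ n+2$ | $n,\ n+1$ | $\mu-\lambda-1$ |
| $1<k<m$ | $\lambda,\ n+k+1$ | $\mu+1,\ n+k$ | $\mu-\lambda$ |
| $k=m$ | $0,\ 1$ | $\mu+1,\ n+m$ | $\mu-\lambda-1$ |

Thus $\kappa(I^+)=\kappa(I^-)$. Also, $\sigma(I^+)-\sigma(I^-)$ is $-1$ if $k\in\{1,m\}$, and $0$ otherwise.

Let $e$ be the number of members of $\mathcal O$ in which row $1$ or row $m$ is empty. Go once around $\mathcal O$ using Lemma 1 and (9). We find that $\kappa$ is constant and
$$e\equiv\kappa\,|\mathcal O|\equiv0\pmod N.$$

It remains to show $e>0$, for then $e=N$ and no member is spanning. Some $I\in\mathcal O$ has an empty row, so $L(I^+)$ meets $\{0,\dots,n\}$. Follow the largest element of this intersection along the orbit. While it is less than $n$, it increases under $\Phi$, by Lemma 3. It does not decrease in passing from $J^-$ to $J^+$ for $J\in\mathcal O$, since $\mu>\lambda$. So it reaches $n$. At that point $a_1=n$, and row $1$ is empty. ∎

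### 5.2. Counting sets with empty rows

Subtracting $1$ from each $b_i$ identifies spanning sets with pairs for $[m]\times[n-1]$. So their number is the Narayana number [1, Theorem 4.4]
$$F=\frac1{m+1}\binom{m+n}m\binom{m+n-1}m.$$

**Lemma 5.** *Let $n\ge5m$ and $\theta=2m/(n-m)\le\frac12$. At most $2\theta^2F$ interval-closed sets are not spanning, and at most $17\theta^3F$ are exceptional.*

*Proof.* Let $I$ have exactly $j$ empty rows. List its $2(m-j)$ endpoints in weakly increasing order. Break ties by putting $b$'s before $a$'s, and then by decreasing row index. Write $U$ for each $a$ and $D$ for each $b$. Since $a_i<b_i$ in each nonempty row, the result is a Dyck word $W$.

The *gaps* of $I$ are the $2(m-j)+1$ successive differences in this list, with $0$ prepended and $n$ appended. They are nonnegative and sum to $n$. The gap at each peak $UD$ is positive. For $j=0$, every Dyck word of length $2m$ with such a gap vector comes from exactly one spanning set.

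If row $i$ is empty, the endpoints of the rows with index greater than $i$ precede those of the rows with index less than $i$. So the empty rows cut $W$ into possibly empty Dyck words $W_0,\dots,W_j$. This tuple and the gaps determine $I$.

Fix $j\ge1$ and such a tuple, with $\rho$ peaks in total. Put $\nu=n-\rho\ge n-m$. At most $\binom{\nu+2m-2j}{2m-2j}$ sets have this tuple. Consider the Dyck word
$$W^*=U^jW_0DW_1D\cdots DW_j.$$
It has length $2m$ and at most $\rho+1$ peaks. So it is the word of at least $\binom{\nu-1+2m}{2m}$ spanning sets. For fixed $j$ it determines the tuple, because the displayed $D$'s are the first descents to heights $j-1,\dots,0$.

Comparing successive binomial coefficients gives
$$\binom{\nu+d}{d}\le\theta^{2m-d}\binom{\nu-1+2m}{2m}\qquad(0\le d<2m).\tag{10}$$
Summing over tuples, at most $\theta^{2j}F$ sets have exactly $j$ empty rows. The first bound follows.

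Now suppose $j=1$ and $I$ is not simple. The tuple determines the positions of the at most four endpoints of the rows adjacent to the empty row. One of the at most eight gaps next to these positions must be $0$ or $1$. Prescribing the value of one gap leaves at most $\binom{\nu+2m-3}{2m-3}$ gap vectors. By (10), there are at most $16\theta^3F$ such sets. The sets with $j\ge2$ add at most $\sum_{j\ge2}\theta^{2j}F\le\theta^3F$. ∎

### 5.3. Completion of the proof

Put $\varepsilon=m^3/n^2$. We may assume $\varepsilon\le1/25$, since otherwise the theorem is trivial. Then $n\ge5m$ and $\theta=O(m/n)$. By Lemma 5, the total number of interval-closed sets is $(1+O(\varepsilon))F$.

By Lemmas 4 and 5, the number of nonregular sets in orbits of size $N$ is at most
$$17N\theta^3F+2\theta^2F=O(\varepsilon F).$$

Next we bound the number of regular sets in orbits of size less than $N$. Their partitions are fixed by a nontrivial rotation. Call the union of the nonsingleton blocks the *support* of a partition. With $m$ arcs, its size $s$ satisfies $3\le m+1\le s\le2m$. The number of noncrossing partitions with $m$ arcs and a given support depends only on $s$.

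An $s$-subset of $\mathbb Z/N$ can be invariant under a subgroup of order $d>1$ only if $d$ divides both $s$ and $N$. The proportion of such subsets is then
$$\binom{N/d}{s/d}\Big/\binom Ns\ \le\ \binom{N/d}{s/d}^{1-d}\ \le\ (s/N)^{s-s/d}\ \le\ (s/N)^2.$$
There are at most $s$ choices of $d$. So a proportion at most $8\varepsilon$ of the noncrossing partitions with $m$ arcs have a nontrivial rotational symmetry. The total number of noncrossing partitions of $[N]$ with $m$ arcs is
$$\frac1{m+1}\binom Nm\binom{N-1}m=\frac{N(N-1)}{(n+1)n}\,F\le2F.$$
Hence only $O(\varepsilon F)$ regular sets have orbit size less than $N$.

Together these estimates give $r(m,n)=R/F+O(\varepsilon)$. Finally,
$$\frac RF=\frac{m+n+1}{n+1}\prod_{i=1}^m\frac{n-i}{n+i-1},$$
so
$$\log\frac RF=\frac mn-\sum_{i=1}^m\frac{2i-1}n+O(\varepsilon)=-\frac{m(m-1)}n+O(\varepsilon).$$
This proves Theorem A. ∎

## 6. Proof of Theorem D

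Let $m=3$ and $n=18h+6$. We write a nonempty row as $(a,b)$, meaning columns $a+1,\dots,b$. By Lemma 1, rowmotion is computed by filling each empty row $i$ with $(a_{i-1},a_{i-1})$ and applying (4).

Suppose a spanning set has $a_1>a_2>a_3$ and $n>b_1>b_2>b_3$. Then (4) adds $1$ to all six coordinates. We call this a *shift*. A shift negates $\operatorname{sc}$.

The orbit consists of *passes* $t=0,1,\dots,2h$. In pass $t$, put
$$x=8h+1-4t,\qquad y=10h+3-t,\qquad z=18h+8-4t,$$
$$k=n-z,\qquad d=n-y,\qquad w=n-x,\qquad g=z-y.$$
Thus $x$ is odd, while $z$ and $n$ are even. Moreover:

- $g\ge7$ and $y-x\ge4$;
- $k\ge2$, except that $k=-2$ when $t=0$;
- $x\ge5$, except that $x=1$ when $t=2h$.

In the table below, a line with a count $c$ stands for $c$ sets: the displayed set and its successive shifts, ending when $b_1=n$. Line 19 is absent when $x=5$. Every other line is a single set. The last two columns give the total of $\operatorname{sc}$ over the line.

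| | row 1 | row 2 | row 3 | count | $y$ even | $y$ odd |
|---|---|---|---|---|---|---|
| 1 | $(y,z)$ | $\varnothing$ | $(x,y)$ | | $-1$ | $-1$ |
| 2 | $(y+1,z+1)$ | $(0,y+1)$ | $(0,x)$ | | $0$ | $2$ |
| 3 | $(y+2,z+2)$ | $(1,y+2)$ | $(0,x+1)$ | $k-1$ | $1$ | $-1$ |
| 4 | $\varnothing$ | $(k,y+k+1)$ | $(k-1,x+k)$ | | $-1$ | $0$ |
| 5 | $(k+1,n)$ | $(k+1,y+k+2)$ | $(k,x+k+1)$ | | $0$ | $-1$ |
| 6 | $(k+2,y+k+3)$ | $(k+1,y+k+3)$ | $(k+1,x+k+2)$ | | $1$ | $1$ |
| 7 | $(k+3,y+k+4)$ | $(k+2,x+k+3)$ | $(0,x+k+3)$ | | $-1$ | $0$ |
| 8 | $(k+4,y+k+5)$ | $(k+3,x+k+4)$ | $\varnothing$ | | $1$ | $0$ |
| 9 | $(k+5,y+k+6)$ | $(k+4,x+k+5)$ | $(0,k+4)$ | $g-5$ | $-1$ | $0$ |
| 10 | $(d,d+x)$ | $(d-1,d+x)$ | $(g-5,d-1)$ | | $1$ | $-1$ |
| 11 | $(d+1,d+x+1)$ | $\varnothing$ | $(g-4,d)$ | | $-1$ | $1$ |
| 12 | $(d+2,d+x+2)$ | $(g-3,d+2)$ | $(g-3,d+1)$ | | $2$ | $-2$ |
| 13 | $(d+3,d+x+3)$ | $(g-2,d+3)$ | $(0,d+2)$ | $y-x-2$ | $-2$ | $0$ |
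| 14 | $\varnothing$ | $(z-x-4,w+1)$ | $(y-x-2,w)$ | | $1$ | $2$ |
| 15 | $(z-x-3,n)$ | $(z-x-3,w+2)$ | $(y-x-1,w+1)$ | | $-1$ | $-2$ |
| 16 | $(z-x-2,w+3)$ | $(y-x,w+3)$ | $(y-x,w+2)$ | | $0$ | $0$ |
| 17 | $(z-x-1,w+4)$ | $(y-x+1,w+3)$ | $(0,w+3)$ | | $1$ | $2$ |
| 18 | $(z-x,w+5)$ | $(y-x+2,w+4)$ | $\varnothing$ | | $-1$ | $-2$ |
| 19 | $(z-x+1,w+6)$ | $(y-x+3,w+5)$ | $(0,y-x+3)$ | $x-5$ | $0$ | $0$ |
| 20 | $(z-4,n)$ | $(y-2,n)$ | $(x-5,y-2)$ | | $0$ | $2$ |

Pass $0$ consists of lines 7–20. Passes $1,\dots,2h-1$ consist of lines 1–20. Pass $2h$ consists of lines 1–14.

**The transitions.** The last sets of lines 3, 9, 13 and 19 are, respectively,
$$\begin{array}{lll}(y+k,n),&(k-1,y+k),&(k-2,x+k-1);\\ (d-1,n),&(d-2,d+x-1),&(g-6,d-2);\\ (w,n),&(z-x-5,w),&(y-x-3,w-1);\\ (z-5,n),&(y-3,n-1),&(x-6,y-3).\end{array}$$
Within a pass, one application of (3) and (4) takes the last set of each line to the first set of the next. The inequalities listed above decide every comparison in (4).

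Line 20 is sent to the set with rows $(y-1,z-4)$, $\varnothing$, $(x-4,y-1)$. This is line 1 of the next pass.

In pass $2h$ we have $x=1$, so line 14 has rows $\varnothing$, $(z-5,n)$, $(y-3,n-1)$. Its next three images are
$$\begin{array}{rlll}X:&(z-4,n),&(z-4,n),&(y-2,n);\\ P\setminus X:&(0,z-4),&(0,z-4),&(0,y-2);\\ &(1,z-3),&(0,y-1),&(0,y-1).\end{array}$$
Here $z-3=10h+5$ and $y-1=8h+2$, so the third image is line 7 of pass $0$.

The passes, followed by $X$ and $P\setminus X$, therefore form a closed cycle. Only $X$ contains the top element of $P$, so the cycle traverses its orbit exactly once.

**The size.** A complete pass has
$$16+(k-1)+(g-5)+(y-x-2)+(x-5)=n+3$$
sets. Pass $0$ has $n+1$ sets, and pass $2h$ has $n+2$. The orbit therefore has size $(2h+1)(n+3)-1=n(n+6)/9$.

**The signed cardinality.** An entry $(a,b)$ in row $i$ contributes $(-1)^{i+1}\big((b\bmod2)-(a\bmod2)\big)$ to $\operatorname{sc}$. Together with the sign change under shifts, this gives the last two columns of the table.

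When $y$ is odd, each of the blocks of lines 1–6, 7–14 and 15–20 sums to $0$. This covers all even $t$, including the two incomplete passes. When $y$ is even, lines 1–20 sum to $-1$. This covers the $h$ odd values of $t$. Finally, $\operatorname{sc}(X)+\operatorname{sc}(P\setminus X)=\operatorname{sc}(P)=0$.

The orbit sum is therefore $-h$. The orbit $\{\varnothing,P\}$ has sum $0$, so $\operatorname{sc}$ is not homomesic. ∎

For $h=1$, this is the orbit of
$$\{(1,j):13\le j\le22\}\cup\{(3,j):6\le j\le12\}\subset[3]\times[24].$$
It has $80$ elements and average signed cardinality $-1/80$.
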